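\documentclass{amsproc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lemdef}[theorem]{Lemma/Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\ti}{\tilde}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Peterson's formula and lifts of rational curves]{On Peterson's comparison formula \\ and lifts of rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Peterson's comparison formula for the Gromov-Witten invariants of $G/P$ and $G/B$, using rank two bundles on $\P^1$ and a dimension count.
\end{abstract}

\maketitle

Peterson's comparison formula \cite{pe:mi} identifies each small Gromov-Witten invariant of a flag variety $G/P$ with one of $G/B$. In this note we prove it by a direct bijection between the two sets of curves being counted. The first proof, due to Woodward \cite{wo:co}, uses the reductions of principal bundles of Atiyah-Bott and Ramanathan, Grothendieck's theorem on principal bundles over $\P^1$, the irreducibility of spaces of rational curves \cite{ki:co,th:ir}, and a push-forward computation on moduli of stable maps. Chow has given two further proofs, one by symplectic methods \cite[Appendix C]{ch:qc} and one through the homology of the affine Grassmannian (\cite{ch:pl}, combined with \cite[Proposition 2.10]{hu:eq}). None of these tools is needed here. Besides basic facts about flag varieties and bundles on $\P^1$, we use only the dimension of the space of maps $\P^1 \to G/P$ and the dimension statement in Kleiman's theorem.

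The argument runs as follows. Given a map $\P^1 \to G/P$, take a lift to $G/B$ of smallest degree. Its degree is dominant for the Levi factor of $P$, since otherwise it could be lowered inside a ruled surface. Every dominant degree other than Peterson's accounts for too small a family of maps to $G/P$, so a general map has a lift of Peterson's degree. The same ruled surfaces allow us to move this lift through any point of a certain smaller flag variety, and that point determines the lift. The last Schubert condition in the formula then selects exactly one point.

The plan of lifting curves through an intermediate flag variety is Woodward's, and Lemma \ref{unique} is the usual uniqueness argument for Harder-Narasimhan filtrations, applied to a filtration from \cite{wo:co}. Testing an extremal Borel reduction on minimal parabolic subgroups goes back to Harder \cite{ha:ha}. For Borel reductions over $\P^1$, and for a description of the rigid bundles that is the counterpart of Theorem \ref{lift}(a), see Ramanathan \cite{ra:de}. Perrin \cite{pe:co} used ruled surfaces to lift rational curves in homogeneous spaces. Our contribution is to observe that these elementary devices and one dimension count already give the whole formula.

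Let $G$ be a connected, simply connected, semisimple complex group, with opposite Borel subgroups $B,B^-$, Weyl group $W$, positive roots $R^+$, simple roots $\Delta$, and coroot lattice $\Lambda$. A parabolic subgroup $Q \supseteq B$ has simple roots $\Delta_Q \subseteq \Delta$, root system $R_Q$ with positive part $R_Q^+$, Weyl group $W_Q$ with longest element $w_Q$, and coroot lattice $\Lambda_Q \subseteq \Lambda$. For $u \in W/W_Q$, write $\ti{u} \in W$ for its shortest representative. The Schubert variety $Y(u) = \overline{B^-uQ/Q}$ has codimension $\ell(\ti{u})$, and we denote its class by $\sigma_u$. Fix $n \ge 3$ distinct points $p_1,\ldots,p_n \in \P^1$. For $d \in H_2(G/Q)$, the small Gromov-Witten invariant $\langle \sigma_{u_1},\ldots,\sigma_{u_n} \rangle_d$ is the cardinality of
\begin{equation} \label{count}
\{ \varphi: \P^1 \to G/Q \ \mid \ \deg \varphi = d, \ \ \varphi(p_i) \in g_iY(u_i) \text{ for } 1 \le i \le n \}
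\end{equation}
for general $(g_1,\ldots,g_n) \in G^n$. It is taken to be zero when this set is infinite. For $n=3$ these numbers give the structure constants of small quantum cohomology \cite{fu:st}.

For a weight $\mu$, put $L(\mu) = G \times_B \C_\mu$. We identify $H_2(G/B)$ with $\Lambda$ in such a way that a map $\psi:\P^1 \to G/B$ of degree $\lambda$ satisfies
$$ \deg \psi^*L(\mu) = \mu(\lambda). $$
Then $H_2(G/Q) = \Lambda/\Lambda_Q$, and projections between flag varieties induce the quotient maps. If $\omega$ is a fundamental weight, $L(-\omega)$ is globally generated. So the degree of any map to $G/B$ has the form
\begin{equation} \label{effective}
\lambda = - \sum_{\alpha \in \Delta} c_\alpha \alpha^\vee, \qquad c_\alpha \ge 0 .
\end{equation}
These are the signs of \cite{wo:co}; many later papers use the opposite ones. From now on we fix a parabolic subgroup $P \supseteq B$, and call $\lambda \in \Lambda$ {\em $P$-dominant} if $\alpha(\lambda) \ge 0$ for all $\alpha \in \Delta_P$. The degree in Peterson's formula is given by a classical fact about minuscule coweights, whose proof we recall.

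\begin{lemdef} \label{deg}
Each coset $d_P \in \Lambda/\Lambda_P$ contains exactly one element $d_B$ with $\alpha(d_B) \in \{0,1\}$ for all $\alpha \in R_P^+$.
\end{lemdef}

\begin{proof}
Take $\lambda \in d_P$ of least length for a $W$-invariant Euclidean norm. The coset is stable under $W_P$, so we may suppose that $\lambda$ is $P$-dominant. For $\alpha \in R_P^+$ we have
$$ 0 \le |\lambda - \alpha^\vee|^2 - |\lambda|^2 = (1 - \alpha(\lambda))\,|\alpha^\vee|^2, $$
which proves existence. The difference $\gamma \in \Lambda_P$ of two solutions satisfies $\alpha(\gamma) \le 1$ for all $\alpha \in R_P$. If $\gamma \ne 0$, write $\gamma = \beta_1^\vee + \cdots + \beta_k^\vee$ with $\beta_j \in R_P$ and $k$ minimal. Then $\beta_1(\beta_j^\vee) \ge 0$ for every $j$, since otherwise $\beta_1^\vee + \beta_j^\vee$ would be zero or a coroot of $R_P$. Hence $\beta_1(\gamma) \ge 2$, a contradiction.
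\end{proof}

\begin{example} \label{plane}
Let $G = SL(3)$ and $\Delta_P = \{\alpha_2\}$, so that $G/P = \P^2$. Lifting a plane curve $\varphi$ of degree $d$ to $G/B$ means choosing a moving line through $\varphi(t)$. If the line traces a curve of degree $e$ in the dual plane, the lift has degree $\lambda = -d\alpha_1^\vee - e\alpha_2^\vee$, and $\alpha_2(\lambda) = d - 2e$. Thus $\lambda$ is $P$-dominant when $e \le d/2$, and $\lambda = d_B$ when $e = \lfloor d/2 \rfloor$.
\end{example}

For $P$-dominant $\lambda$, let $P_\lambda \subseteq P$ be the parabolic subgroup with simple roots $\{ \alpha \in \Delta_P \mid \alpha(\lambda) = 0\}$. By dominance,
$$ R^+_{P_\lambda} = \{ \alpha \in R_P^+ \mid \alpha(\lambda) = 0 \}. $$
We write $P'$ for $P_{d_B}$.

\begin{theorem}[Peterson, Woodward] \label{compare}
For all $d_P \in H_2(G/P)$ and $u_1,\ldots,u_n \in W/W_P$,
$$ \langle \sigma_{u_1},\ldots,\sigma_{u_n} \rangle_{d_P}
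= \langle \sigma_{\ti{u}_1},\ldots,\sigma_{\ti{u}_{n-1}},\sigma_{\ti{u}_n w_{P'}} \rangle_{d_B}. $$
\end{theorem}

Theorem \ref{compare} will be deduced at the end of the note from Theorem \ref{lift}. For $\lambda \in \Lambda$, let $M_Q(\lambda)$ be the space of morphisms $\P^1 \to G/Q$ of degree $\lambda + \Lambda_Q$. The tangent bundle of $G/Q$ is globally generated, so by \cite[Section II.1]{ko:ra} this is a smooth quasi-projective scheme, empty or of pure dimension
\begin{equation} \label{dim}
m_Q(\lambda) = \dim G/Q + (c_1(G/Q),\lambda + \Lambda_Q) = \sum_{\alpha \in R^+ \setminus R_Q^+} (1 - \alpha(\lambda)).
\end{equation}
We abbreviate $M_Q = M_Q(d_B)$ and $m_Q = m_Q(d_B)$, and we fix a point $p \in \P^1$. A {\em lift} of $\varphi \in M_P$ is a morphism $\P^1 \to G/B$ whose projection to $G/P$ is $\varphi$.

\begin{theorem} \label{lift}
{\rm (a)} There is a nowhere dense closed subset $Z \subseteq M_P$ such that every $\varphi \in M_P \setminus Z$ has a lift of degree $d_B$.

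{\rm (b)} If $\varphi \in M_P$ has lifts of degree $d_B$, then they all have the same projection $\chi \in M_{P'}$. Evaluation at $p$ is a bijection from the set of these lifts to the fiber of $G/B \to G/P'$ over $\chi(p)$.
\end{theorem}

It may help to see this first for conics. Take $d = 2$ in Example \ref{plane}. The dominant possibilities are $e = 0$ and $e = 1$, the second is $d_B$, and $P' = P$. A map having a lift with $e = 0$ is a double cover of a line. Such maps depend on $7$ parameters, while $m_P = 8$; this is (a). For a smooth conic $\varphi$, a lift with $e = 1$ is obtained by joining $\varphi(t)$ to a fixed point $q$ of the conic. Each line through $\varphi(p)$ comes from exactly one $q$, its residual intersection with the conic; this is (b).

In general, all the lifts we need come from the next lemma. For $\alpha \in \Delta$, let $P_\alpha \supset B$ be the minimal parabolic subgroup with simple root $\alpha$.

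\begin{lemma} \label{ruled}
Let $\psi$ be a lift of $\varphi$ of degree $\lambda$, with $\psi(p) = gB$, and let $\alpha \in \Delta_P$.

{\rm (i)} If $\alpha(\lambda) < 0$, then $\varphi$ has a lift of degree $\lambda + k\alpha^\vee$ for some $k > 0$.

{\rm (ii)} If $\alpha(\lambda) = 0$, then every point of $gP_\alpha/B$ is the value at $p$ of a lift of $\varphi$ of degree $\lambda$.
\end{lemma}

\begin{proof}
Let $\omega$ be the fundamental weight corresponding to $\alpha$. In the irreducible $G$-module of highest weight $\omega$, the weight spaces of $\omega$ and $\omega - \alpha$ span a two-dimensional $P_\alpha$-module $V$. The projection $G/B \to G/P_\alpha$ is the bundle of lines in $G \times_{P_\alpha} V$, with tautological subbundle $L(\omega)$ and quotient $L(\omega - \alpha)$. Pulling back by $\psi$ gives an exact sequence on $\P^1$,
$$ 0 \to \O(a) \to E \to \O(a - \alpha(\lambda)) \to 0, \qquad a = \omega(\lambda). $$
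A line subbundle of $E$ of degree $a + k$ defines a map to $G/B$ with the same projection to $G/P_\alpha$ as $\psi$, hence a lift of $\varphi$. Its degree is congruent to $\lambda$ modulo $\alpha^\vee$ and pairs with $\omega$ to give $a + k$, so it is $\lambda + k\alpha^\vee$.

In case (i), $E(-a-1)$ has Euler characteristic $-\alpha(\lambda) > 0$. It therefore has a non-zero section, which saturates to a line subbundle of $E$ of degree at least $a+1$. In case (ii) the sequence splits, since $H^1(\P^1,\O) = 0$. Then $E \cong \O(a) \oplus \O(a)$, and every line in the fiber $E_p$ extends to a subbundle of degree $a$.
\end{proof}

\begin{corollary} \label{dominant}
Every $\varphi \in M_P$ has a lift of $P$-dominant degree.
\end{corollary}

\begin{proof}
Since $G/B \to G/P$ is Zariski locally trivial, $\varphi$ lifts over a non-empty open subset of $\P^1$. This lift extends to $\P^1$ because $G/B$ is projective. Among all lifts, choose one for which $\sum c_\alpha$ in \eqref{effective} is least. Its degree is $P$-dominant by Lemma \ref{ruled}(i).
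\end{proof}

\begin{lemma} \label{unique}
Two lifts $\psi,\psi'$ of $\varphi$ of degree $d_B$ have the same projection to $G/P'$. If moreover $\psi(p) = \psi'(p)$, then $\psi = \psi'$.
\end{lemma}

\begin{proof}
Let $\lie{u} \subseteq \lie{b} \subseteq \lie{p}' \subseteq \lie{p} \subseteq \lie{g}$ be the Lie algebras of the unipotent radical of $P$ and of $B, P', P, G$. For each of these spaces $\lie{a}$, let $\lie{a}_\psi \subseteq \lie{g} \otimes \O_{\P^1}$ be the subbundle with fiber $\Ad(g)\lie{a}$ at $t$, where $\psi(t) = gB$. Both $\lie{u}$ and $\lie{p}$ are $P$-stable, so $\lie{u}_\psi = \lie{u}_{\psi'}$ and $\lie{p}_\psi = \lie{p}_{\psi'}$. The inclusion $\lie{b}_{\psi'} \subseteq \lie{p}_\psi$ therefore induces homomorphisms
$$ f_1: \lie{b}_{\psi'}/\lie{u}_{\psi'} \to \lie{p}_\psi/\lie{p}'_\psi, \qquad
f_2: \lie{b}_{\psi'}/\lie{u}_{\psi'} \to \lie{p}_\psi/\lie{b}_\psi. $$
Each of these bundles comes from a $B$-module. It is thus filtered by line bundles of degrees $\mu(d_B)$, where $\mu$ runs over the weights of the module. The weights of $\lie{b}/\lie{u}$ are zero and the roots in $R_P^+$, so the degrees for the source are $\ge 0$. The weights of $\lie{p}/\lie{p}'$ are the $-\alpha$ with $\alpha \in R_P^+ \setminus R_{P'}^+$, so the degrees for the target of $f_1$ are $-1$. Hence $f_1 = 0$.

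The degrees for the target of $f_2$ are $\le 0$. If $\psi(p) = \psi'(p)$, then $f_2$ vanishes at $p$, so it factors through $(\lie{p}_\psi/\lie{b}_\psi)(-p)$, whose degrees are negative. Hence $f_2 = 0$ in that case. Both assertions follow, because for a parabolic subgroup $Q \supseteq B$ with Lie algebra $\lie{q}$, the inclusion $\Ad(g')\lie{b} \subseteq \Ad(g)\lie{q}$ implies $g'Q = gQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
(a) Let $\lambda \in d_P$ be $P$-dominant. By \eqref{dim},
\begin{equation} \label{key}
m_{P_\lambda}(\lambda) = m_P - \sum_{\alpha \in R_P^+, \ \alpha(\lambda) > 0} (\alpha(\lambda) - 1).
\end{equation}
The sum is positive unless $\lambda = d_B$, by Lemma \ref{deg}. The projection $M_B(\lambda) \to M_P$ factors through $M_{P_\lambda}(\lambda)$, so for $\lambda \ne d_B$ its image has dimension less than $m_P$.

Only finitely many $P$-dominant $\lambda \in d_P$ have the form \eqref{effective}. Indeed, $d_P$ fixes the $c_\alpha$ with $\alpha \notin \Delta_P$, and the others are bounded because
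$$ 0 \le \sum_{\beta \in R_P^+} \beta(\lambda) = \text{constant} - 2\sum_{\alpha \in \Delta_P} c_\alpha. $$
Let $Z$ be the closure of the union of the finitely many images with $\lambda \ne d_B$. It is nowhere dense, and by Corollary \ref{dominant} every map outside it has a lift of degree $d_B$.

(b) By Lemma \ref{unique}, $\chi$ is well defined and evaluation at $p$ is an injection into the fiber over $\chi(p)$. Consider the set of $g \in G$ such that $gB$ is in the image. It is non-empty and stable under right multiplication by $B$. By Lemma \ref{ruled}(ii), it is also stable under right multiplication by $P_\alpha$ for each $\alpha \in \Delta_{P'}$. These subgroups generate $P'$, so the image is the whole fiber.
\end{proof}

Part (a) shows in particular that $M_B$ is non-empty whenever $M_P$ is. From \eqref{dim} and \eqref{key} we also obtain
\begin{equation} \label{equal}
m_{P'} = m_P, \qquad m_B = m_P + \dim P'/B = m_P + \ell(w_{P'}).
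\end{equation}
This recovers the geometric statement \cite[Theorem 3]{wo:co}, although we will not need it.

\begin{corollary}
The map $M_B \to M_{P'} \times_{G/P'} G/B$, given by projection and evaluation at $p$, is an open immersion with dense image. The projection $M_{P'} \to M_P$ is birational.
\end{corollary}

\begin{proof}
Apply Theorem \ref{lift} with $P'$ in place of $P$, which changes neither $d_B$ nor $P'$. It shows that the image $M'$ of $M_B$ in $M_{P'}$ contains a dense open set, and that the first map is a bijection onto the preimage of $M'$. An injective morphism of smooth complex varieties of the same pure dimension is an open immersion, so the first claim follows. By Theorem \ref{lift} for $P$, the map $M' \to M_P$ is injective with dense image. With \eqref{equal} this gives the second claim.
\end{proof}

It remains to count curves. We use the following form of Kleiman's theorem \cite[Theorem 2(i)]{kl:tr}. Let $X$ be a locally closed subset of $M_Q$ of pure dimension $m$, and let $Y_1,\ldots,Y_n$ be subvarieties of $G/Q$ whose codimensions add up to $c$. Then for general $(g_i) \in G^n$, the set of $\varphi \in X$ with $\varphi(p_i) \in g_iY_i$ for all $i$ is empty or of pure dimension $m - c$.

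\begin{proof}[Proof of Theorem \ref{compare}]
Choose the same general $(g_i)$ for both sides, and let $S_P \subseteq M_P$ and $S_B \subseteq M_B$ be the two sets \eqref{count}. Put $w = \ti{u}_nw_{P'}$ and $c = \sum_i \ell(\ti{u}_i)$. Since $\ell(w) = \ell(\ti{u}_n) + \ell(w_{P'})$, Kleiman's theorem and \eqref{equal} show that each of $S_P$ and $S_B$ is empty or of dimension $m_P - c$. If $c \ne m_P$, both invariants are therefore zero. Assume $c = m_P$.

The preimage of $Y(u_i)$ in $G/B$ is $Y(\ti{u}_i)$, and $Y(w) \subseteq Y(\ti{u}_n)$. So $S_B$ consists of the lifts $\psi$ of degree $d_B$ of members of $S_P$ that satisfy $\psi(p_n) \in g_nY(w)$. We must show that each $\varphi \in S_P$ has exactly one such lift.

The components of $Z$ have dimension less than $c$, so $\varphi \notin Z$ by Kleiman's theorem. By Theorem \ref{lift} with $p = p_n$, the lifts of $\varphi$ of degree $d_B$ have a common projection $\chi \in M_{P'}$, and evaluation at $p_n$ identifies them with the fiber $F \subseteq G/B$ over $\chi(p_n)$. The preimage of $Y(u_i)$ in $G/P'$ is the closure of the cell $C_i = B^-\ti{u}_iP'/P'$, of codimension $\ell(\ti{u}_i)$. Thus $\chi(p_i) \in g_i\overline{C_i}$ for all $i$. Replacing $\overline{C_n}$ by a component of its boundary raises the total codimension above $c = m_{P'}$, so Kleiman's theorem for $M_{P'}$ gives $\chi(p_n) \in g_nC_n$.

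Finally, the cells of $G/B$ lying over $C_n$ are the $B^-\ti{u}_nxB/B$ with $x \in W_{P'}$, of codimension $\ell(\ti{u}_n) + \ell(x)$. The variety $Y(w)$ is a union of cells, and by codimension the only one of these that it contains is $B^-wB/B$. Since $w$ is the longest element of $wW_{P'}$, this cell maps bijectively onto $C_n$. Hence $F$ meets $g_nY(w)$ in exactly one point, and $S_B \to S_P$ is a bijection.
\end{proof}

\end{document}
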